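\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tf}{\mathcal{T}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\der}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{On Radon transforms on tori and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ilmavirta's theorem that the X-ray transform on
the $n$-torus is solenoidally injective on distributional tensor fields of
every order.
The potential is written down in closed form, its gain of one derivative
is read off from the expression, and the verification is Taylor's formula
for a polynomial.
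Injectivity of the $d$-plane Radon transform on distributions is proved
along the way.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a symmetric tensor field on the flat torus $\T^n=\R^n/\Z^n$
integrates to zero along every closed geodesic.
Is it the symmetrized derivative of another field, and how regular can
that field be?
Ilmavirta~\cite{I} showed that such a potential exists even for
distributional fields, and that it can be taken one Sobolev derivative
smoother than the original field.
He also showed that a scalar distribution is determined by its integrals
over periodic $d$-planes.
We reprove these two main results of~\cite{I} in full.

The scalar problem had been solved for more regular functions by
Strichartz~\cite{St} in dimension two, by Abouelaz and
Rouvi\`ere~\cite{AR} for geodesics in all dimensions, and by
Abouelaz~\cite{A} for $d$-planes.
Further inversion formulas are given in~\cite{IKR,R}.
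For tensor fields, the simplest earlier proof known to us is that
of~\cite{I} with its regularity step replaced by a lemma of Ilmavirta and
Uhlmann~\cite{IU}.
The simplification offered here concerns the tensor theorem.
The scalar theorem already has a proof of a few lines in~\cite{I}, and our
proof of it is that one, slightly trimmed.

Sections~\ref{sec:transform} and~\ref{sec:results} contain the definitions
and the statements.
We compare the argument with earlier ones in section~\ref{sec:methods} and
note two by-products in section~\ref{sec:other}.
The proofs occupy sections~\ref{sec:tools} and~\ref{sec:proof}, and they
use only the basic facts about Fourier series of distributions.

\subsection{Integral transforms}
\label{sec:transform}

Write $\tf=C^\infty(\T^n)$, and give its dual~$\tf'$ the weak star
topology.
Let~$G^n_d$ be the collection of all sets of~$d$ linearly independent
vectors in~$\Z^n$.
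For $A=\{v_1,\dots,v_d\}\in G^n_d$ and $u\in\tf$ put
\begin{equation}
\label{eq:RA}
R_Au(x)=\int_{[0,1]^d}u(x+t_1v_1+\dots+t_dv_d)\,\der t.
\end{equation}
For $u\in\tf'$ we define $R_Au$ by $\ip{R_Au}{\eta}=\ip{u}{R_A\eta}$,
$\eta\in\tf$; see section~\ref{sec:distr}.
The $d$-plane Radon transform of~$u$ is the family
$R_du=(R_Au)_{A\in G^n_d}$.
We abbreviate $R_{\{v\}}$ to~$R_v$.

A symmetric tensor field~$f$ of order~$m$ is identified with
\[
f(x,v)=f_{i_1\cdots i_m}(x)v^{i_1}\cdots v^{i_m},
\]
a homogeneous polynomial of degree~$m$ in $v\in\R^n$.
It belongs to a function space when all its coefficients do.
Its X-ray transform is
\[
R^mf(\cdot,v)=R_v[f(\cdot,v)],
\qquad v\in\Z^n\setminus\{0\}.
\]
We use the two differential operators
\[
D=v\cdot\nabla_x,
\qquad
\delta=\nabla_x\cdot\nabla_v,
\]
which respectively raise and lower the order of a tensor field by one.
The Christoffel symbols of the torus vanish, so~$D$ is the symmetrized
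covariant derivative~$\sigma\nabla$.
On fields of order~$m$, the operator~$\delta$ is~$m$ times the divergence.
Finally, $\Delta^{-1}$ is the inverse of the Laplacian in~$x$ on
distributions of mean zero, extended by zero on constants.
It acts on tensor fields coefficient by coefficient.

\subsection{Results}
\label{sec:results}

Throughout, $n\geq2$, $1\leq d<n$ and $m\geq1$.
The following are theorems~2 and~7 of~\cite{I}, the latter supplemented by
a formula for the potential.

\begin{theorem}[Continuity and injectivity]
\label{thm:inj}
For each $A\in G^n_d$ the linear operator~$R_A$ is continuous on~$\tf$ and
extends continuously to~$\tf'$.
The transform~$R_d$ is injective on~$\tf'$, and in particular on~$\tf$.
\end{theorem}

\begin{theorem}[Tensor fields]
\label{thm:tensor}
A symmetric tensor field $f\in\tf'$ of order~$m$ satisfies $R^mf=0$ if and
only if $f=\sigma\nabla h$ for a tensor field $h\in\tf'$ of order $m-1$.
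In that case one can take
\begin{equation}
\label{eq:K}
h=Kf:=\sum_{j=1}^m\frac{(-1)^{j-1}}{j!}\,D^{j-1}\Delta^{-j}\delta^jf,
\end{equation}
and this~$h$ lies in~$H^{s+1}$ whenever $f\in H^s$, for any $s\in\R$.
\end{theorem}

For $m=1$ formula~\eqref{eq:K} is the familiar
$h=\Delta^{-1}\operatorname{div}f$.

\subsection{Outline of methods}
\label{sec:methods}

As in~\cite{I}, we start from the observation that the data determine the
Fourier coefficient $\hat f(k,v)$ when~$v$ is an integer vector orthogonal
to~$k$.
The proof in~\cite{I} then takes three steps.
Each polynomial $\hat f(k,\cdot)$ is divided by $k\cdot v$ in coordinates
adapted to~$k$.
The quotients are estimated so that they sum to a potential in~$H^s$.
That potential is then shown to be in~$H^{s+1}$ by an induction over
spherical harmonics, using a splitting of the geodesic vector field and
overdetermined ellipticity \cite[Lemmas~11 and~12]{I}.
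Ilmavirta and Uhlmann keep the division lemma and replace the other two
steps by a lower bound, uniform in~$k$, for multiplication by $k\cdot v$
on a space of polynomials \cite[Lemmas~5 and~6, Remark~7]{IU}.

We define the potential at the outset by~\eqref{eq:K}.
Thus there are no quotients to construct, to estimate or to sum, and
regularity is a matter of counting derivatives.
All that needs checking is $f=DKf$.
The $k$th Fourier coefficient of $f-DKf$ is a Taylor expansion of
$\hat f(k,\cdot)$, evaluated at the projection of~$v$ onto~$k^\perp$, and
there the data say that it is zero.

The projection itself is a classical tool.
It describes the solenoidal part of a tensor field on~$\R^n$ on the
Fourier side in the work of Sharafutdinov \cite[Section~2.6]{S}, and that
description is what led us to~\eqref{eq:K}.
An expansion of a related kind occurs in a Poincar\'e lemma for symmetric
tensors by Mund and de Oliveira \cite[Appendix~A]{MO}.
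Our contribution is to use the expanded projection in place of the lemmas
listed above.

\subsection{Relation to other problems}
\label{sec:other}

The condition $R^mf=0$ is called the zero-energy condition in the
literature on infinitesimal rigidity.
As we recall it, the study of smooth fields on flat tori in that setting
goes back to R.~Michel and is described in~\cite{GG}.
We have not been able to consult that account, and we use nothing from it.

Our argument has two by-products, neither of which is needed for the
theorems.
First, it gives the solenoidal decomposition on the torus.
For any~$f$, the field $f^{\mathrm{sol}}=f-DKf$ satisfies
$\delta f^{\mathrm{sol}}=0$, because by lemma~\ref{lma:taylor} its $k$th
Fourier coefficient is unchanged when a multiple of~$k$ is added to~$v$.

Second, the gain of one derivative is not tied to~$L^2$.
The coefficients of~$Kf$ are linear combinations of terms
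$\partial^\beta\Delta^{-j}f_{i_1\cdots i_m}$ with $\abs{\beta}=2j-1$.
By the Calder\'on--Zygmund and Schauder estimates, $\Delta^{-1}$ maps
$W^{l,p}$ to~$W^{l+2,p}$ and $C^{l,\alpha}$ to~$C^{l+2,\alpha}$ for
integers $l\geq0$, $1<p<\infty$ and $0<\alpha<1$.
Hence~$K$ maps $W^{l,p}$ to~$W^{l+1,p}$ and $C^{l,\alpha}$
to~$C^{l+1,\alpha}$.

\section{Tools}
\label{sec:tools}

\subsection{Distributions and Fourier coefficients}
\label{sec:distr}

The operator~\eqref{eq:RA} commutes with derivatives and does not increase
the supremum norm, so it is continuous on~$\tf$.
Its transpose is therefore continuous on~$\tf'$.
The transpose extends~\eqref{eq:RA}, since
$\int(R_Au)\eta=\int uR_A\eta$ for $u,\eta\in\tf$.
To see this, substitute $x\mapsto x-\sum t_iv_i$ and then
$t_i\mapsto1-t_i$, and use $v_i\in\Z^n$.

For $k\in\Z^n$ let $e_k(x)=e^{2\pi ik\cdot x}$ and
$\hat u(k)=\ip{u}{e_{-k}}$.
A distribution is determined by these coefficients, and it lies in~$H^s$
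when $\sum_k(1+\abs{k}^2)^s\abs{\hat u(k)}^2<\infty$.
The operator~$\partial_{x^l}$ multiplies $\hat u(k)$ by $2\pi ik_l$,
and~$\Delta^{-1}$ multiplies it by $(2\pi i\abs{k})^{-2}$ when $k\neq0$.
Both act on~$\tf'$, and they map~$H^s$ to~$H^{s-1}$ and to~$H^{s+2}$,
respectively.
For a tensor field, $\hat f(k,v)$ denotes the $k$th coefficient of
$f(\cdot,v)$; it is a homogeneous polynomial in~$v$.

If all vectors of~$A$ are orthogonal to~$k$, then for $u=e_{-k}$ the
integrand in~\eqref{eq:RA} does not depend on~$t$, and so
$R_Ae_{-k}=e_{-k}$.
By duality,
\begin{equation}
\label{eq:slice}
\widehat{R_Au}(k)=\hat u(k)
\qquad\text{for all }u\in\tf'\text{ when }A\perp k.
\end{equation}

\subsection{An auxiliary identity}

Let~$P_k$ be the orthogonal projection of~$\R^n$ onto~$k^\perp$.
Thus~$P_0$ is the identity, and
\[
P_kv=v-\frac{k\cdot v}{\abs{k}^2}\,k
\qquad\text{for }k\neq0.
\]

\begin{lemma}
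\label{lma:taylor}
For every symmetric tensor field $f\in\tf'$ of order~$m$, every $k\in\Z^n$
and every $v\in\R^n$,
\[
\hat f(k,v)-\widehat{DKf}(k,v)=\hat f(k,P_kv).
\]
\end{lemma}

\begin{proof}
For $k=0$ this holds because derivatives have mean zero.
Let $k\neq0$.
By~\eqref{eq:K},
\[
f-DKf=\sum_{j=0}^m\frac{(-1)^j}{j!}\,D^j\Delta^{-j}\delta^jf.
\]
On the $k$th Fourier coefficient, $\delta$ acts as
$2\pi i\,k\cdot\nabla_v$, $\Delta^{-1}$ as $(2\pi i\abs{k})^{-2}$, and~$D$
as $2\pi i\,k\cdot v$.
The powers of $2\pi i$ cancel.
With $t=-(k\cdot v)/\abs{k}^2$, the $k$th coefficient of the sum is
therefore
\[
\sum_{j=0}^m\frac{t^j}{j!}\,\bigl((k\cdot\nabla_v)^j\hat f\,\bigr)(k,v)
=\hat f(k,v+tk)
=\hat f(k,P_kv),
\]
by Taylor's formula for the polynomial $\tau\mapsto\hat f(k,v+\tau k)$,
whose degree is at most~$m$.
\end{proof}

\section{Proofs of theorems}
\label{sec:proof}

\subsection{Proof of theorem~\ref{thm:inj}}

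Continuity was checked in section~\ref{sec:distr}.
Suppose $R_du=0$ and let $k\in\Z^n$.
The solutions of $k\cdot v=0$ in~$\Q^n$ form a space of dimension at least
$n-1\geq d$.
Clearing denominators in~$d$ independent solutions gives $A\in G^n_d$ with
$A\perp k$, and then $\hat u(k)=0$ by~\eqref{eq:slice}.
Hence $u=0$.
\qed

\subsection{Proof of theorem~\ref{thm:tensor}}

Suppose $R^mf=0$ and let $k\in\Z^n$.
Applying~\eqref{eq:slice} to $u=f(\cdot,w)$ and $A=\{w\}$ gives
$\hat f(k,w)=0$ for every nonzero $w\in\Z^n$ orthogonal to~$k$.
By homogeneity the same holds for every $w\in\Q^n$ orthogonal to~$k$.
The matrix of~$P_k$ is rational, so $\hat f(k,P_kv)=0$ for all $v\in\Q^n$,
and by continuity for all $v\in\R^n$.
Lemma~\ref{lma:taylor} now gives $f=DKf$.

The $j$th term of~\eqref{eq:K} is a symmetric tensor field in~$\tf'$ of
order $m-j+(j-1)=m-1$.
It involves $2j-1$ derivatives in~$x$ and~$j$ factors of~$\Delta^{-1}$, so
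it lies in~$H^{s+1}$ if $f\in H^s$.

Conversely, suppose $f=\sigma\nabla h$, that is,
$f(\cdot,v)=v\cdot\nabla h(\cdot,v)$.
For $\eta\in\tf$ and $v\in\Z^n\setminus\{0\}$ we have
$v\cdot\nabla R_v\eta(x)=\eta(x+v)-\eta(x)=0$, and so
\[
\ip{R^mf(\cdot,v)}{\eta}
=\ip{v\cdot\nabla h(\cdot,v)}{R_v\eta}
=-\ip{h(\cdot,v)}{v\cdot\nabla R_v\eta}
=0.
\]
Thus $R^mf=0$.
\qed

\end{document}
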